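\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\newcommand{\su}{\mathsf{u}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sd}{\mathsf{d}}

\begin{document}
\title{Motzkin Words for Hereditary Semiorders and Semiorders of Dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semiorder, interval order, dimension, ascent sequence, Motzkin path, overlap graph, generating function}
\subjclass[2020]{06A07, 05A15}

\begin{abstract}
Keller and Young described the structure of the hereditary semiorders and of the semiorders of dimension at most $2$, and showed that both classes have rational generating functions. Their proofs are case analyses on blocks of intervals, and the one for dimension depends on the list of minimal three-dimensional semiorders.

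We give short proofs of both structure theorems and both generating functions. The distinct intervals of a semiorder form a Motzkin path, on which the hereditary property is a simple condition on prefixes. For dimension, we show that an interval order has dimension at most $2$ exactly when the overlap graph of its minimal endpoint representation is bipartite. The list of minimal three-dimensional semiorders is then a consequence of the argument instead of an input to it.
\end{abstract}
\maketitle

\section{Background and Motivation}

The unlabeled semiorders on $n$ points are counted by the Catalan numbers. In \cite{KY}, Keller and Young counted those of dimension at most $2$. They began with the \emph{hereditary} semiorders, a class defined through the ascent sequences of Bousquet-M\'elou et al.\ \cite{BCDK}, and decomposed these into blocks by examining every way of extending every type of final block. They next showed that a semiorder which is not hereditary has dimension $3$, located the three minimal three-dimensional semiorders within the block structure, and translated the resulting rules into generating functions.

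The purpose of this article is to reach the same theorems with much less work. Two ideas are responsible for the savings. First, when a semiorder is written as a Motzkin word, deleting the last term of its ascent sequence affects only the end of the word. Second, having dimension at most $2$ is a $2$-coloring problem on the intervals. The two classes can then be described independently of each other, and each generating function takes a few lines. We use no result of \cite{KY} and no forbidden subposet theorem for dimension. The standard facts that we do use are stated in this section.

\subsection*{Interval orders, semiorders, and dimension}

All posets are finite and nonempty, and they are counted up to isomorphism. A poset has \emph{dimension at most $2$} if it has linear extensions $L_1$ and $L_2$ that order every incomparable pair oppositely. It is an \emph{interval order} if its points $x$ can be given closed intervals $[\ell(x),r(x)]$ so that $x<y$ exactly when $r(x)<\ell(y)$, and a \emph{semiorder} if the intervals can all be given the same length. By the theorem of Scott and Suppes \cite{SS}, an interval order is a semiorder if and only if it has no point incomparable to all three points of a $3$-element chain.

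Each interval order has exactly one representation in which, for some $m\geq0$, the set of left endpoints and the set of right endpoints are both $\{0,1,\dots,m\}$; see \cite{Fishburn,Greenough} or \cite[Section 1.2]{Jelinek}. This is its \emph{minimal endpoint representation}, and we always work with it. Several points may share an interval, in which case they have \emph{duplicated holdings}. By the \emph{intervals of $P$} we mean the distinct intervals that occur, and the number of points having a given interval is its \emph{multiplicity}.

Consider the three steps
\[
\su\colon[a,b]\to[a,b+1],\qquad
\sh\colon[a,b]\to[a+1,b+1],\qquad
\sd\colon[a,b]\to[a+1,b].
\]
A word in these letters traces a path of intervals starting from $[0,0]$. The \emph{height} of an interval $[a,b]$ on the path, or of the prefix leading to it, is $b-a$. A \emph{Motzkin word} is a word whose heights are nonnegative and whose final height is $0$. The following lemma is essentially known in the language of matrices; see Dukes et al.\ \cite[Proposition 16]{DJK} and Jel\'inek \cite{Jelinek}.

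\begin{lem}\label{lem:path}
For an interval order $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is a semiorder.
\item No interval of $P$ lies in the interior of another.
\item The intervals of $P$ are those on the path of a Motzkin word.
\end{enumerate}
\end{lem}

\begin{proof}
If $x$ is incomparable to each point of a $3$-element chain, then the middle interval of the chain is interior to that of $x$. Conversely, an interval interior to $[a,b]$ forms a chain with an interval ending at $a$ and an interval starting at $b$, and all three meet $[a,b]$. Thus (1) and (2) are equivalent.

Condition (2) says that the intervals can be listed with both endpoints weakly increasing. Since no endpoint is skipped, such a list runs from $[0,0]$ to $[m,m]$ by the steps $\su,\sh,\sd$. Conversely, both endpoints weakly increase along any path.
\end{proof}

A semiorder is therefore the same thing as a Motzkin word, which we call \emph{its word}, together with a positive multiplicity for each interval on the path.

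\subsection*{Ascent sequences and enumeration}

Bousquet-M\'elou et al.\ \cite{BCDK} enumerated the interval orders by means of a bijection $\Psi$ to certain integer sequences, called ascent sequences. We need only the definition of $\Psi$. It sends the one-point poset to $(0)$. If $P$ has more points, let $i$ be the least left endpoint of an interval ending at $m$, and form an interval order $P^-$ as follows.
\begin{quote}
Delete one point with interval $[i,m]$. If no remaining interval starts at $i$, replace each remaining interval $[a,i]$ by $[a,m]$, and then subtract $1$ from every endpoint greater than $i$.
\end{quote}
Then $\Psi(P)$ is $\Psi(P^-)$ followed by $i$. This is the removal operation of \cite[Section 3.1]{BCDK} written for intervals: the level of a point there is its left endpoint here, and the set called $\mathcal N$ there consists of the points with right endpoint $i$.

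\begin{defn}[Keller and Young \cite{KY}]
A semiorder $P$ is \emph{hereditary} if each nonempty initial segment of $\Psi(P)$ is the sequence of a semiorder. Equivalently, all of $P,P^-,P^{--},\dots$ are semiorders.
\end{defn}

Among related enumerative results, Greenough \cite{Greenough} counted the semiorders with no duplicated holdings, and Hu \cite{Hu} counted semiorders by the size of a longest chain. Atkinson et al.\ \cite{ASV} studied the permutations whose two-dimensional posets are $(\mathbf3+\mathbf1)$-free; the objects counted there are permutations rather than posets. We know of no proof of the theorems of \cite{KY} other than the original one.

\section{Structure of Hereditary Semiorders}

Call a prefix of height $k$ \emph{safe} if $k\leq1$, or if it ends in $\su^k$ or in $\sh\su^{k-1}$.

\begin{lem}\label{lem:safe}
A semiorder $P$ is hereditary if and only if every prefix of its word that is followed by $\su$ or $\sh$ is safe.
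\end{lem}

\begin{proof}
We use induction on the number of points. If the word is empty, then $P$ is an antichain and both conditions hold. Otherwise write the word as $v\sigma\sd^k$ with $\sigma\in\{\su,\sh\}$. The step $\sigma$ arrives at the interval $[i,m]$ used to form $P^-$, where $i=m-k$. If this interval has multiplicity greater than $1$, then $P^-$ has the same word as $P$ and we are done. So suppose its multiplicity is $1$.

If $\sigma=\su$, then $v$ ends at $[i,m-1]$, so $[i,m]$ is deleted and nothing else changes. Thus $P^-$ is a semiorder with word $v\sh\sd^{k-1}$, in which the same prefixes are followed by $\su$ or $\sh$.

If $\sigma=\sh$, then $v$ ends at $[i-1,m-1]$, at height $k$, and $[i,m]$ is the only interval starting at $i$. To finish the induction, it suffices to show that $P^-$ is a semiorder if and only if $v$ is safe, and that its word is then $v\sd^k$.

For $k=0$, the operation just deletes $[m,m]$. For $k=1$, it deletes $[m-1,m]$, moves $[m,m]$ to $[m-1,m-1]$, and returns every other interval to its place. Now let $k\geq2$. Then $v$ is safe exactly when the path visits $[i-1,i]$ and does not enter it by $\sd$, that is, when $[i-1,i]$ is the only interval ending at $i$.
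\begin{itemize}
\item Suppose $v$ is not safe. Every interval ending at $i$ precedes $[i-1,m-1]$, so one of them is $[a,i]$ with $a<i-1$. In $P^-$ this becomes $[a,m-1]$, while $[i-1,m-1]$ becomes $[i-1,m-2]$, which lies in its interior. Hence $P^-$ is not a semiorder.
\item Suppose $v$ is safe. The operation permutes $[i-1,i],\dots,[i-1,m-1]$ cyclically, fixes the earlier intervals, and shifts $[i+1,m],\dots,[m,m]$ left by $1$. The result is the path of $v\sd^k$.\qedhere
\end{itemize}
\end{proof}

Both of our structure theorems are stated in terms of the following factorization, which applies to every Motzkin word.

\begin{defn}\label{defn:cells}
An \emph{arch} is a factor that leaves height $1$ by $\su$ and ends at the first return to height $1$. For $j\geq1$, the arch $\su^j\sd^j$ is a \emph{peak} and the arch $\su^j\sh\sd^j$ is a \emph{mesa}. The letters $\sh$ at height $0$ separate a Motzkin word into possibly empty \emph{components}. A nonempty component factors uniquely as
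\[
\su\,A_1J_1A_2\cdots J_{r-1}A_r\,\sd\qquad(r\geq1),
\]
where each \emph{cell} $A_i$ is a possibly empty string of arches and each \emph{joint} $J_i$ is $\sh$ or $\sd\su$.
\end{defn}

\begin{thm}\label{thm:hereditary}
A semiorder is hereditary if and only if each nonempty cell of its word has the form $M(\su\sd)^t$, where $M$ is a peak or a mesa and $t\geq0$.
\end{thm}

\begin{proof}
A prefix of height $k\geq2$ ends inside an arch. Its last $k-1$ letters are all $\su$ exactly when it ends within the opening run of $\su$'s of that arch. The letter before the arch is $\su$ or $\sh$ exactly when the arch is the first in its cell. Lemma~\ref{lem:safe} therefore requires that in a first arch the opening run be followed by at most one $\sh$ and then only $\sd$'s, and that in any later arch the opening letter be followed only by $\sd$'s.
\end{proof}

The block theorem of \cite{KY} is a restatement of this one. Written as words, the \emph{blocks} of that paper are the empty word $T_0$, which may only be used alone, and
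\[
T_1=\sh,\qquad W_k=\su\sh^{k-1}\sd\ \ (k\geq1),\qquad
C_k=\su^k\sd^k\ \ (k\geq2),\qquad U_k=\su^{k-1}\sh\sd^{k-1}\ \ (k\geq3).
\]
Consecutive blocks are joined in one of three ways. A \emph{strong boundary} concatenates them. A \emph{weak boundary} replaces the $\sd\su$ at their junction by $\sh$; it is allowed when neither block is $T_1$ and they are not both of type $W$. A \emph{weak boundary with optional interval} replaces that $\sd\su$ by $\su\sd$; it is allowed when the first block has type $C$ or $U$ and the second has type $W$ or is $C_2$.

\begin{cor}\label{cor:blocks}
The words built from blocks and boundaries are precisely the words of hereditary semiorders, and each is built in only one way.
\end{cor}

\begin{proof}
Split each $W_k$ into $k$ copies of $W_1$ with weak boundaries between them. This loses no information, since such boundaries were previously forbidden. Each block other than $T_0$ and $T_1$ is now $\su A\sd$, with $A$ empty (type $W$), a peak (type $C$), or a mesa (type $U$). The blocks $T_1$ separate the components. Within a component, the strong and weak boundaries are the joints $\sd\su$ and $\sh$.

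A cell thus comes from a maximal string of blocks linked by optional intervals. Such a string is either a lone $W_1$, giving the empty cell, or a block $\su M\sd$ of type $C$ or $U$ followed by $s\geq0$ copies of $C_2$ and possibly a final $W_1$. The latter gives $M(\su\sd)^{2s}$ or $M(\su\sd)^{2s+1}$. Every cell allowed by Theorem~\ref{thm:hereditary} arises exactly once.
\end{proof}

\section{Characterization of Dimension 2 Semiorders}

Two intervals \emph{overlap} if they meet and neither contains the other. Thus $[a,b]$ and $[c,d]$, with $a\leq c$, overlap when $a<c\leq b<d$. The \emph{overlap graph} of an interval order has its intervals as vertices and the overlapping pairs as edges. Intervals of length $0$ are isolated in this graph.

We have not seen the next theorem stated, but its ingredients are familiar. One direction uses the forcing rule from the theory of transitive orientations \cite{Gallai}. The other combines the connection between dimension $2$ and containment of intervals \cite{DM} with the method of obtaining a linear extension by marking a point in each interval; see \cite{BKKM}, and compare the lemma of Rabinovitch on reversing two disjoint sets recalled in \cite{KTY}. Overlapping pairs also appear in \cite[Section 1.2]{Jelinek}, where they detect copies of the poset $\mathbf N$.

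\begin{thm}\label{thm:overlap}
An interval order has dimension at most $2$ if and only if its overlap graph is bipartite.
\end{thm}

\begin{proof}
Suppose $L_1$ and $L_2$ order all incomparable pairs oppositely. If a point $y$ is incomparable to two points $s<t$, then
\begin{equation}\label{eq:force}
\text{$s$ and $t$ lie on the same side of $y$ in $L_1$,}
\end{equation}
since otherwise $L_2$ would contain $t,y,s$ in that order. Choose one point to stand for each interval. Given $y=[p,q]$ with $p<q$, take an interval $s$ ending at $p$ and an interval $t$ starting at $q$. Then \eqref{eq:force} applies to $s<t$. A neighbor $z$ of $y$ either ends before $q$ or starts after $p$, so $z<t$ or $s<z$. By \eqref{eq:force} again, $z$ is on the same side of $y$ as $s$ and $t$. Hence in $L_1$ each vertex either precedes all its neighbors or follows all its neighbors, and the graph is bipartite.

Conversely, color the intervals red and blue so that overlapping intervals differ, and give each point the color of its interval. Choose distinct numbers $\varepsilon_x\in(0,1/2)$, larger for points with longer intervals, and enlarge the interval of $x$ by $\varepsilon_x$ at both ends. The new intervals represent the same order, have distinct endpoints, and are nested whenever the old ones were nested or equal. Form $L_1$ by placing red points at their left endpoints and blue points at their right endpoints, and form $L_2$ by the opposite choice. Both are linear extensions.

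Consider two incomparable points. If their colors differ, then the red one comes first in $L_1$ and the blue one comes first in $L_2$, because their intervals meet. If their colors agree, then their intervals are nested, so the left endpoints and the right endpoints occur in opposite orders. In either case $L_1$ and $L_2$ disagree on the pair.
\end{proof}

We now apply this to a semiorder. A cell traces the part of the path from some $[b,b+1]$ to some $[c-1,c]$, these being equal if the cell is empty. We say that the intervals on this part \emph{belong} to the cell, and we call $[b,c]$ its \emph{span}. Every interval of positive length belongs to exactly one cell and is contained in its span. Consecutive cells of a component have spans $[b,c]$ and $[c,c']$, whichever joint is used, and all other pairs of spans are disjoint. The intervals of a mesa are
\begin{equation}\label{eq:fans}
[b,b+1],\dots,[b,c-1]\qquad\text{and}\qquad[b+1,c],\dots,[c-1,c],
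\end{equation}
and a peak has these together with $[b,c]$.

\begin{thm}\label{thm:dim}
A semiorder has dimension at most $2$ if and only if every cell of its word is empty, a peak, or a mesa, and each cell that is a peak is first or last in its component.
\end{thm}

\begin{proof}
The condition can fail in three ways, and each gives an odd cycle in the overlap graph. We repeatedly use that both endpoints weakly increase along the path.

(i) \emph{Some arch is neither a peak nor a mesa.} Then an interval $y=[p,q]$ with $q-p\geq2$ is entered by $\sd$ or $\sh$ and left by $\su$ or $\sh$. Thus every earlier interval starts before $p$ and every later interval ends after $q$. Take $x$ ending at $q-1$ and $z$ starting at $p+1$. Since
\[
\ell(x)<p<p+1\leq q-1<q<r(z),
\]
the intervals $x,y,z$ form a triangle.

(ii) \emph{Some cell has two arches.} Where they meet, the path visits $[p-1,p+1]$, $[p,p+1]$, $[p,p+2]$. Take $s$ ending at $p$ and $t$ starting at $p+1$. Then $\ell(s)\leq p-1$ and $r(t)\geq p+2$, so we have the $5$-cycle
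\[
s,\quad[p,p+1],\quad t,\quad[p-1,p+1],\quad[p,p+2].
\]

(iii) \emph{Some cell is a peak and is neither first nor last in its component.} Let its span be $[b,c]$. The neighboring cells supply $[b-1,b]$ and $[c,c+1]$, so we have the $5$-cycle
\[
[b-1,b],\quad[b,b+1],\quad[b+1,c],\quad[c,c+1],\quad[b,c].
\]

Conversely, suppose the condition holds. Divide the intervals of positive length into groups, listed from left to right. An empty cell gives one group, consisting of its only interval. A peak or mesa gives the two groups in \eqref{eq:fans}. For a peak, put $[b,c]$ in the second group if the cell is first in its component, and in the first group otherwise.

Each group is a chain under inclusion, so it contains no edge. An edge between different cells joins an interval ending at $c$ to an interval starting at $c$, where $c$ is the point shared by two consecutive spans. By our placement of the spans of peaks, these intervals lie in the last group of one cell and the first group of the next. So every edge joins consecutive groups, and we may color the groups alternately. Theorem~\ref{thm:overlap} completes the proof.
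\end{proof}

\begin{examp}
The word $\su(\su\sh\sd)\,\sh\,(\,)\,\sd\su\,(\su\su\sd\sd)\sd$ has one component, whose cells are shown in parentheses. Their spans are $[0,3]$, $[3,4]$, and $[4,7]$, and the five groups are
\[
\{[0,1],[0,2]\},\quad\{[1,3],[2,3]\},\quad\{[3,4]\},\quad
\{[4,5],[4,6],[4,7]\},\quad\{[5,7],[6,7]\}.
\]
\end{examp}

The cells in Theorem~\ref{thm:dim} are those of Theorem~\ref{thm:hereditary} with $t=0$. Reading this through the proof of Corollary~\ref{cor:blocks} gives the characterization in the form found in \cite{KY}.

\begin{cor}\label{cor:dim}
A semiorder has dimension at most $2$ if and only if it is hereditary, its block description uses no optional interval, and each block of type $C$ is first, last, or next to a block $T_1$.
\end{cor}

\section{Enumeration of Hereditary Semiorders}

Theorems~\ref{thm:hereditary} and~\ref{thm:dim} restrict each component separately and place no restriction on multiplicities. Let $K(f)$ count the permitted components, including the empty one, with $f$ marking letters. A word is a nonempty list of components separated by single letters, and its path has one more interval than it has letters. The permitted paths are therefore counted, by number of intervals, by
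\begin{equation}\label{eq:master}
\frac{fK(f)}{1-fK(f)}.
\end{equation}
Substituting $f=x/(1-x)$ gives each interval a positive multiplicity, and so counts the semiorders by number of points. The joints have generating function $J=f+f^2$, the peaks $f^2/(1-f^2)$, and the mesas $f^3/(1-f^2)$. Peaks and mesas together give $f^2/(1-f)$.

\begin{thm}\label{thm:H}
The hereditary semiorders, counted by number of points, have generating function
\[
H(x)=\frac{x-6x^2+12x^3-9x^4+x^5}{1-8x+23x^2-29x^3+14x^4-x^5}.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:hereditary}, the permitted cells are counted by
\[
A=1+\frac{f^2}{1-f}\cdot\frac1{1-f^2}.
\]
Definition~\ref{defn:cells} then gives
\[
K=1+\frac{f^2A}{1-JA}=\frac{1-2f+f^3-f^4}{(1+f)(1-3f+2f^2-f^4)},
\]
so \eqref{eq:master} equals
\begin{equation}\label{eq:HN}
\frac{f-2f^2+f^4-f^5}{1-3f+f^2+2f^3-2f^4}.
\end{equation}
Now put $f=x/(1-x)$.
\end{proof}

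\section{Enumeration of Dimension 2 Semiorders}

The only change needed here is to treat the end cells of a component differently from the inner ones.

\begin{thm}\label{thm:D}
The semiorders of dimension at most $2$, counted by number of points, have generating function
\[
D(x)=\frac{x-10x^2+42x^3-96x^4+129x^5-101x^6+41x^7-5x^8}
{1-12x+61x^2-172x^3+294x^4-311x^5+197x^6-66x^7+7x^8}.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:dim}, the permitted end cells and inner cells are counted by
\[
E=1+\frac{f^2}{1-f}\qquad\text{and}\qquad I=1+\frac{f^3}{1-f^2},
\]
respectively. A component has no cells, one cell, or at least two cells, so
\[
K=1+f^2E+\frac{f^2E^2J}{1-IJ}
=\frac{(1-f)^3+f^5-f^6+f^7}{(1-f)(1-2f+f^3-f^4)}.
\]
Thus \eqref{eq:master} equals
\begin{equation}\label{eq:DN}
\frac{f-3f^2+3f^3-f^4+f^6-f^7+f^8}{1-4f+5f^2-2f^3-f^4+f^5-f^6+f^7-f^8},
\end{equation}
and we again put $f=x/(1-x)$.
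\end{proof}

\section{Conclusion}

\subsection*{Exact values and duplicated holdings}
For $n\leq6$, both $H$ and $D$ give the Catalan numbers $1,2,5,14,42,132$. Their next two coefficients are $428,1415$ and $426,1390$, respectively, in agreement with the table in \cite{KY}. Since \eqref{eq:HN} and \eqref{eq:DN} count paths with all multiplicities equal to $1$, they are the generating functions for the members of the two classes with no duplicated holdings, which were also found in \cite{KY}.

\subsection*{Forbidden subposets}
The work of Rabinovitch \cite{Rabinovitch}, Kelly \cite{Kelly}, and Trotter and Moore \cite{TM} shows that a semiorder has dimension greater than $2$ exactly when it contains one of three seven-point posets, denoted $\mathbf{FX}_2$, $\mathbf H_0$, and $\mathbf G_0$ in \cite{KY}. Their words are
\[
\su\su\sh\sh\sd\sd,\qquad\su\su\sd\su\sd\sd,\qquad\su\sh\su\sd\sh\sd,
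\]
and each violates the condition of Theorem~\ref{thm:dim}. Conversely, each odd cycle in the proof of that theorem extends to the corresponding poset.
\begin{itemize}
\item In (i), add intervals ending at $p-1$ and $p$ and intervals starting at $q$ and $q+1$.
\item In (ii), add an interval ending at $p-1$ and one starting at $p+2$.
\item In (iii), add an interval ending at $b-1$ and one starting at $c+1$.
\end{itemize}
The list is thus recovered without the classification of all $3$-irreducible posets.

\subsection*{Open questions}
Theorem~\ref{thm:overlap} holds for all interval orders, whereas the path of Lemma~\ref{lem:path} exists only for semiorders. It would be interesting to know whether the overlap graph can be used to enumerate all interval orders of dimension at most $2$.

\end{document}
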